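\documentclass[11pt]{article}
\usepackage[letterpaper,margin=2.5cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[ruled,noend,linesnumbered]{algorithm2e}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\dd}{\mathinner{.\,.}}
\newcommand{\ceil}[1]{\lceil #1\rceil}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Ohtilde}{\tilde{\Oh}}
\newcommand{\Ohhat}{\hat{\Oh}}
\newcommand{\eps}{\varepsilon}
\newcommand{\G}{\mathcal{G}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Q}{\mathcal{Q}}
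\newcommand{\Mat}{\mathcal{M}}
\newcommand{\Zc}{\overline{\mathbb{Z}}_{\ge 0}}
\newcommand{\sweep}{\mathsf{sweep}}
\newcommand{\relaxop}{\mathsf{relax}}
\newcommand{\vol}{\operatorname{vol}}

\title{Scored Parsing and Language Edit Distance:\\ Faster Approximation by Batching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given a context-free grammar whose productions carry non-negative scores and a string of length $n$, the \emph{scored parsing} problem asks for the cheapest derivation of the string. Language edit distance is a special case. Kociumaka and Saha gave a $(1+\eps)$-approximation in $\Ohtilde(\eps^{-2}n^{2.491})$ time (ignoring grammar size). With the matrix multiplication bounds of 2026, their exponent becomes $13-4\sqrt7\approx 2.417$.

We give a deterministic $(1+\eps)$-approximation for arbitrary scored grammars in $\Oh(\eps^{-4/5}n^{2.405})$ time. The gain comes from a new evaluation order that replaces Valiant's recursion. It updates many blocks of the parsing table together, so that their matrix products merge into taller ones, which are cheaper per entry. It also rounds more coarsely wherever merging is impossible.

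We complement the algorithm by showing that no evaluation order fixed in advance can merge substantially more products. Whether $n^{\omega+o(1)}\operatorname{poly}(1/\eps)$ time is achievable remains open.
\end{abstract}

\section{Introduction}
How far is a string from satisfying a context-free grammar? Aho and Peterson~\cite{AP72} measured this by the \emph{language edit distance}: the least number of insertions, deletions, and substitutions that turn the string into a member of the language. They reduced it to \emph{scored parsing}, where every production has a non-negative score and a derivation of minimum total score is sought. Finding the most likely parse under a stochastic grammar is another instance, with negated log-probabilities as scores.

Dynamic programming solves scored parsing in time cubic in the string length $n$. Without scores, Valiant's parser~\cite{Val75} needs only $n^{\omega+o(1)}$ time, where $\omega$ is the exponent of matrix multiplication. Kociumaka and Saha~\cite{KS} adapted that parser to compute a $(1+\eps)$-approximate score in $\Ohtilde(\eps^{-2}n^{2.491})$ time. Their exponent depends on rectangular matrix multiplication, which has since become much faster~\cite{Ope26a,Uzn26}. Substituting the new bounds into their analysis gives the exponent $13-4\sqrt7>2.4169$. We know of no better bound, even for language edit distance, so this is the one we compare against.

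We prove two results.

\medskip
\noindent{\bf Upper Bound.}
For every scored grammar of size $g$, we compute a $(1+\eps)$-approximation deterministically in time
\[
g^{\Oh(1)}\,\eps^{-4/5}\,n^{\gamma+o(1)},\qquad\text{where}\quad \gamma=\tfrac{29-2\sqrt{37}}{7}<2.405 .
\]
The algorithm approximates the scores of all substrings at once. The improvement is not tied to the recent progress on matrix multiplication: with the earlier bounds of~\cite{ADV25}, our exponent is $2.478$ rather than $2.491$.

Here is the idea. Cut the parsing table into $V\times V$ blocks. A heavy path of the parse tree crosses about $V$ block boundaries, and each crossing incurs a rounding error. The table must therefore be kept with about $V$ distinct values, and an update in~\cite{KS} becomes a Boolean product of an $n\times\frac nV$ matrix and an $\frac nV\times\frac nV$ matrix. The second matrix is shared by about $V$ updates. Stacking these updates would lower the cost per entry, but each depends on the previous one, and Valiant's recursion performs them one at a time.

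A single heavy path, however, meets only a few of the blocks in a typical column. We therefore update many blocks simultaneously, as if they were independent, and we try several block heights. Where the path is steep, only tall blocks can follow it, and few of them fit in a column. But a path can be steep in only a few columns, so coarser rounding suffices there. These two effects match exactly: a batch of $V$ blocks needs only about $V$ distinct values. Alternating between rows and columns then makes every product taller by a factor of about $\sqrt V$.

\medskip
\noindent{\bf Lower Bound.}
We show that the factor $\sqrt V$ is the best possible for evaluation orders fixed in advance, even if a constant fraction of the updates may be skipped. This is a statement about evaluation orders, not a lower bound for scored parsing.

The running time one would most like is $n^{\omega+o(1)}\operatorname{poly}(1/\eps)$, that is, at most $n^{9/4+o(1)}$ for constant $\eps$. It would be conditionally optimal, because any multiplicative approximation decides membership in the language~\cite{Lee02,ABV18}. A bound of this form was stated in~\cite{Sah15}, but the revision~\cite{KS} that replaces that paper proves only the exponent $2.491$. We neither prove nor refute it.

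\subsection{Related Works}
The closest work is~\cite{KS}, from which we take two ideas. The first is to round the score of a heavy subtree additively and that of a light subtree multiplicatively. The second is to compute the resulting products by sorting and bucketing, a technique that goes back to Matou\v{s}ek's dominance product~\cite{Mat91}. Our better dependence on $\eps$ comes from adding standard tools for small weights~\cite{AGM97,Zwi02} and rebalancing. The new ingredient is the evaluation order of Section~\ref{sec:sweep}.

Rytter~\cite{Ryt95} described Valiant's parser through shortest paths in a grid graph. Our reduction to logarithmically many path problems is a form of the Newton iteration for grammars of Esparza, Kiefer, and Luttenberger~\cite{EKL10}. That a monotone path is steep in only a few strips is a familiar observation in edit distance approximation; see, e.g.,~\cite{CDGKS20}.

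Exact language edit distance is truly subcubic~\cite{BGSW19} and can be computed in $n^{(3+\omega)/2+o(1)}\le n^{2.625+o(1)}$ time~\cite{CDXZ22}, now also deterministically~\cite{JPSX26}. Additive approximations were studied in~\cite{Sah17,KS}. The recent subcubic algorithm for the general $(\min,+)$ product~\cite{AV26} has led to speedups for min-max and minimum witness products~\cite{MinMax26,MMDS26}; we do not use these results. Lower bounds matching the matrix multiplication exponents of~\cite{Ope26a,Uzn26} have been announced~\cite{Ope26b,VW26}, which would rule out lowering the exponent of~\cite{KS} further by substituting better bilinear algorithms.

\section{Preliminaries}
A \emph{scored grammar} $\G$ has a finite set of symbols, some of which are terminals, a starting symbol $S$, and productions $A\stackrel{s}{\to}R$. Here $A$ is a nonterminal, $R$ is a string of symbols, and $s\ge0$ is a real score. The \emph{size} of $\G$ is the number of symbols plus the total length of the productions. For a symbol $A$ and a string $X$ of terminals, $s_A(X)$ is the least total score of a derivation of $X$ from $A$, or $\infty$ if there is none. We put $s_\G(X)=s_S(X)$.

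Logarithms are binary, and $\Zc=\mathbb{Z}_{\ge0}\cup\{\infty\}$. A running time of $\Ohhat(T)$ means that, for every fixed $\eta>0$, there is an algorithm that runs in $\Oh(Tn^\eta)$ time. Real arithmetic is used only to normalize and round the input scores and to rescale the answers.

\begin{problem}[Approximate Scored Parsing]\label{prb:asp}
For a scored grammar $\G$ of size $g$, a string $X$ of length $n$, and $\eps\in(0,1)$, output a value between $s_\G(X)$ and $(1+\eps)s_\G(X)$.
\end{problem}

\begin{theorem}\label{thm:main}
Problem~\ref{prb:asp} can be solved deterministically, for all substrings of $X$ at once, in $\Ohhat(g^{\Oh(1)}\eps^{-4/5}n^{\gamma})$ time, where $\gamma=\frac{29-2\sqrt{37}}{7}<2.405$.
\end{theorem}

The reduction of Aho and Peterson~\cite{AP72} increases the grammar size only polynomially, so the title application follows.

\begin{corollary}
For a context-free grammar of size $g$ and a string of length $n$, the language edit distance can be $(1+\eps)$-approximated deterministically in $\Oh(g^{\Oh(1)}\eps^{-4/5}n^{2.405})$ time.
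\end{corollary}

\subsection{CNF Grammars}
Following~\cite{KS}, we call a grammar \emph{CNF} if $S$ occurs on no right-hand side, the productions of $S$ have right-hand sides of length at most one, and all other productions have right-hand sides of length two. Terminals may occur on right-hand sides.

\begin{fact}[\cite{BGSW19}; see {\cite[Section~2.1]{KS}}]\label{fct:cnf}
A scored grammar $\G$ of size $g$ can be converted in $g^{\Oh(1)}$ time into a CNF scored grammar $\G'$ with $s_{\G'}=s_\G$.
\end{fact}

On a CNF grammar, the CYK algorithm computes the exact scores of all substrings in $\Oh(gn^3)$ time. This is within all our bounds when $\eps<1/n$, so we assume $\eps\ge1/n$ in Problem~\ref{prb:asp}.

\subsection{Matrix Products}
Let $\Mat(x,y,z)$ be the arithmetic cost of multiplying an $x\times y$ matrix by a $y\times z$ matrix over $\mathbb{Q}$. Let $\omega(x,y,z)$ be the exponent of $\Mat(n^x,n^y,n^z)$, so that $\omega=\omega(1,1,1)$. This function is symmetric, homogeneous of degree one, and convex~\cite{LR83}. The bound $\Mat(n^x,n^y,n^z)=\Ohhat(n^{\omega(x,y,z)})$ holds uniformly for bounded $x,y,z$, because rounding them up to multiples of a small constant leaves finitely many shapes.

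\begin{theorem}[Uzna\'nski {\cite[Corollary~1.2]{Uzn26}}, extending~\cite{Ope26a}]\label{thm:rect}
For every $k\ge\frac12$, we have $\omega(1,k,1)\le 1+k+\frac1{4k}$.
\end{theorem}

The $(\min,+)$ product of matrices $Y$ and $Z$ is given by $(Y\star Z)[i,j]=\min_k(Y[i,k]+Z[k,j])$.

\begin{fact}[\cite{AGM97,Zwi02}]\label{fct:small}
Let $x,y,z,m\le n^{\Oh(1)}$ be positive integers. The $(\min,+)$ product of an $x\times y$ matrix and a $y\times z$ matrix with entries in $[0\dd m]\cup\{\infty\}$ can be computed in $\Ohhat(m\cdot\Mat(x,y,z))$ time.
\end{fact}

We derive Theorem~\ref{thm:main} from the following trade-off, which holds whatever the matrix multiplication exponents are. For $\nu\in[0,\frac13]$, let
\begin{equation}\label{eq:T}
T_\nu=\eps^{-1}n^{\omega}+\eps^{-1}n^{\omega(1+\frac\nu2,\,1-\nu,\,1-\nu)+\frac{3\nu}2}+n^{3-2\nu}.
\end{equation}

\begin{theorem}\label{thm:tradeoff}
Problem~\ref{prb:asp} can be solved deterministically, for all substrings of $X$ at once, in $\Ohhat(g^{\Oh(1)}T_\nu)$ time, uniformly in $\nu\in[0,\frac13]$.
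\end{theorem}

\noindent Note: For constant $\eps$, the bound of~\cite{KS} has the same form, with $\omega(1,1-\nu,1-\nu)+2\nu$ as the middle exponent. Balancing it against $3-2\nu$ using Theorem~\ref{thm:rect} gives $13-4\sqrt7$. Our value $2.478$ follows from~\eqref{eq:T} with $\nu=0.2612$, by interpolating between the bounds $\omega(1,1.5,1)\le2.7947$ and $\omega(1,2,1)\le3.2501$ of~\cite{ADV25}. Under the hypothesis $\omega=2$, both algorithms would have exponent $\frac73$.

\section{From Parsing to Grid Paths}\label{sec:grid}
We first reduce parsing to a path problem in which all edge weights are known in advance.

\begin{definition}
A \emph{grid graph} of side $n$ with state set $\Q$ has vertex set $\Q\times[0\dd n)\times[0\dd n)$. Vertex $(A,i,j)$ lies in row $i$ and column $j$. The edges are given by matrices $E_{AB},F_{AB}\in\Zc^{[0\dd n)\times[0\dd n)}$ for $A,B\in\Q$, which are infinite on and below the diagonal:
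\begin{itemize}[itemsep=0pt,topsep=2pt]
\item a finite entry $E_{AB}[i,i']$ is the weight of a \emph{vertical} edge $(A,i,j)\to(B,i',j)$, for every $j$;
\item a finite entry $F_{AB}[j,j']$ is the weight of a \emph{horizontal} edge $(A,i,j)\to(B,i,j')$, for every $i$.
\end{itemize}
A \emph{table} $U$ assigns a value in $\Zc$ to each vertex. Its \emph{closure} is the table $U^*$ in which $U^*[u']$ is the minimum of $U[u]+w(\pi)$ over all vertices $u$ and all paths $\pi$ from $u$ to $u'$. Here $w(\pi)$ is the weight of $\pi$, and paths without edges are allowed.
\end{definition}

\begin{problem}[Approximate Closure]\label{prb:closure}
The input is a grid graph whose side $n$ is a power of two, a table $U$, and a parameter $\eps\in[n^{-\Oh(1)},1)$. All finite input entries are $n^{\Oh(1)}$. Output a table $U'$ with $U^*\le U'\le(1+\eps)U^*$.
\end{problem}

\begin{lemma}\label{lem:reduction}
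Problem~\ref{prb:asp}, for all substrings at once, reduces in $\Ohtilde(g^{\Oh(1)}n^2)$ time to $g^{\Oh(1)}\log n$ instances of Problem~\ref{prb:closure} with side $\Oh(n)$, with $g^{\Oh(1)}$ states, and with accuracy $\Omega(\eps/\log n)$.
\end{lemma}
\begin{proof}
By Fact~\ref{fct:cnf}, assume that $\G$ is CNF, and let $n\ge2$. The score of the empty string can be read off the productions of $S$. A derivation of any other substring uses at most $n$ productions.

We first make the scores integral. For each production score $\sigma$, put $\theta=\eps\sigma/(3n)$ if $\sigma>0$ and $\theta=1$ otherwise. Form $\G_\sigma$ by deleting the productions of score above $\sigma$ and replacing each remaining score $s$ with $\ceil{s/\theta}$. Every substring $X'$ satisfies $\theta\, s_{\G_\sigma}(X')\ge s_\G(X')$. If $\sigma$ is the largest score in an optimal derivation of $X'$, then also $\theta\, s_{\G_\sigma}(X')\le s_\G(X')+\frac{\eps\sigma}{3}\le(1+\frac\eps3)s_\G(X')$. As $(1+\frac\eps3)^2\le1+\eps$, it suffices to find $(1+\frac\eps3)$-approximations for each $\G_\sigma$, rescale them, and take minima.

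Fix one grammar $\G_\sigma$. Its production scores are integers not exceeding $3n^2$. For a symbol $A\ne S$ and $i,j\in[0\dd n]$, let $M_A[i,j]=s_A(X[i\dd j))$ if $i<j$, and $M_A[i,j]=\infty$ otherwise. Finite entries of $M$ are at most $3n^3$. Let $\eps'=\eps/(6\ceil{\log n})$. For $t=0,\ldots,\ceil{\log n}$, we compute integer matrices $U^{(t)}_A$ such that
\begin{equation}\label{eq:phase}
U^{(t)}_A\ge M_A,\qquad\text{and}\qquad U^{(t)}_A[i,j]\le(1+\eps')^tM_A[i,j]\quad\text{whenever }j-i\le2^t .
\end{equation}
For $t=0$, it suffices to set $U^{(0)}_{X[i]}[i,i+1]=0$ for $i\in[0\dd n)$ and all other entries to $\infty$. Since $(1+\eps')^{\ceil{\log n}}\le1+\frac\eps3$, replacing entries above $4n^3$ with $\infty$ preserves~\eqref{eq:phase}, and we always do so.

Given $U^{(t)}$, build a grid graph whose states are the symbols other than $S$. Identify the entry $(A,i,j)$ with the vertex $(A,n-i,j)$, and pad the side to a power of two. For $i<k$ and for $k<j$, respectively, set
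\[
E_{CA}[n-k,n-i]=\min_{A\stackrel{s}{\to}BC}\bigl(s+U^{(t)}_B[i,k]\bigr),
\qquad
F_{BA}[k,j]=\min_{A\stackrel{s}{\to}BC}\bigl(s+U^{(t)}_C[k,j]\bigr).
\]
All other entries are infinite. Let $U^*$ be the closure of $U^{(t)}$, and let $U^{(t+1)}$ be its $(1+\eps')$-approximation.

Every production $A\stackrel{s}{\to}BC$ satisfies $M_A[i,j]\le s+M_B[i,k]+M_C[k,j]$. Since $U^{(t)}\ge M$, each edge $u\to u'$ of weight $w$ thus has $M[u']\le M[u]+w$. Hence $U^*\ge M$.

Conversely, suppose that $j-i\le2^{t+1}$ and $M_A[i,j]<\infty$, and take an optimal parse tree. Starting at the root, repeatedly move to a child with the longer yield, and stop at the first node whose yield has length at most $2^t$. Every skipped sibling also has a yield of length at most $2^t$. Thus,~\eqref{eq:phase} applies to the final node and to all the siblings. Read in reverse, the descent is a path of the grid graph, and it shows that $U^*_A[i,j]\le(1+\eps')^tM_A[i,j]$. This proves~\eqref{eq:phase} for $t+1$.

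Finally, we apply the productions of $S$ to the last table.
\end{proof}

\section{Batched Sweeps}\label{sec:sweep}
This section presents the evaluation order. We fix a grid graph of side $n\ge2$, a table $U$, an accuracy $\eps\le\frac12$, and an integer $D\ge1$. The goal is to approximate the closure entries that are sufficiently below $D$, allowing a relative error $\eps$ and an additive error $\eps D$. The algorithm modifies $U$ in place, and $U^*$ denotes the closure of the initial table.

\subsection{Notation}
We use the parameters
\[
K=2^{\ceil{\sqrt{\log n}}},\quad \kappa=1+\log K,\quad H=\floor{2\log_K n},\quad c_\ell=2K(5\kappa)^\ell,\quad \delta=\eps D/c_H .
\]
Since $H\le2\sqrt{\log n}$, both $K$ and $c_H$ are $n^{o(1)}$.

A \emph{dyadic interval} has the form $[x2^\ell\dd(x+1)2^\ell)$. A \emph{batch} of \emph{type} $(p,a,q,b)$ is a pair $(\I,\J)$, where $\I$ is a set of $p$ dyadic intervals of rows, each of length $a$, and $\J$ is a set of $q$ dyadic intervals of columns, each of length $b$. Its \emph{tiles} are the $pq$ vertex sets $\Q\times I\times J$ with $I\in\I$ and $J\in\J$. Its \emph{volume} is $\vol(\I,\J)=pa\cdot qb$.

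We refine a set of intervals in two ways. For a power of two $\rho$, the set $\I^{\rho}$ is obtained by cutting every interval of $\I$ into $\rho$ equal parts and keeping all of them. For $t\in[1\dd K]$, the set $\I_t$ is obtained by cutting every interval of $\I$ into $K$ equal parts and keeping only the $t$-th. The sets $\J^\rho$ and $\J_t$ are defined likewise.

\subsection{Implementation}
The algorithm uses a procedure $\relaxop(\I,\J)$, implemented in Section~\ref{sec:mult}. On a batch of type $(p,a,q,b)$, it has the following two properties.
\begin{enumerate}[label=(R\arabic*),itemsep=0pt,topsep=2pt]
\item\label{it:sound} It never increases an entry of $U$, and it preserves the inequality $U\ge U^*$.
\item\label{it:progress} Let $u\to u'$ be an edge of weight $w\le D$ within one tile. If $U[u]\le x\le D$ before the call, then $U[u']\le x+(1+\eps)w+\frac{\delta}{pq}$ after the call.
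\end{enumerate}
Note that the permitted error depends only on the number $pq$ of tiles. We run Algorithm~\ref{alg:sweep} on the batch $(\{[0\dd n)\},\{[0\dd n)\})$.

\begin{algorithm}[H]
\caption{The sweep of a batch of type $(p,a,q,b)$.}\label{alg:sweep}
\SetKwProg{Fn}{Procedure}{:}{}
\Fn{$\sweep(\I,\J)$}{
  \uIf{$\min(a,b)<K$}{
    In each tile, visit the vertices by increasing $i+j$, and relax exactly all their outgoing edges within the tile\;\label{ln:base}
  }
  \uElseIf{$pa^2\le qb^2$}{
    \For{$t=1,\ldots,K$}{\label{ln:first}
      $\relaxop(\I,\J)$\;\label{ln:enter}
      \For{$\rho=1,2,4,\ldots,K$}{
        $\sweep(\I^\rho,\J_t)$\;\label{ln:one}
        $\relaxop(\I,\J)$\;\label{ln:cross}
        $\sweep(\I^\rho,\J_t)$\;\label{ln:two}
      }
    }
  }
  \Else{
    Execute Lines~\ref{ln:first}--\ref{ln:two} with $(\I_t,\J^\rho)$ in place of $(\I^\rho,\J_t)$\;
  }
}
\end{algorithm}

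\subsection{Correctness}
By~\ref{it:sound}, the entries of $U$ only decrease and never drop below $U^*$. The next lemma shows that the errors along a path add up to only $n^{o(1)}$ times the error of a single call to $\relaxop$ on the same batch.

\begin{lemma}\label{lem:error}
Consider a call to $\sweep$ on a batch of type $(p,a,q,b)$, and let $\ell=\floor{\log_K(ab)}$. Let $\pi$ be a path from $u$ to $u'$ within one tile, and suppose that $U[u]\le x$ before the call. If
\[
x':=x+(1+\eps)w(\pi)+c_\ell\frac{\delta}{pq}\le D,
\]
then $U[u']\le x'$ after the call.
\end{lemma}
\begin{proof}
We use induction on $\ell$. If Line~\ref{ln:base} is executed, then $U[u']\le x+w(\pi)$ afterwards. The other two cases are symmetric, so assume that $pa^2\le qb^2$. The recursive calls have types $(p\rho,a/\rho,q,b/K)$, and hence their values of $\ell$ are smaller by at least one.

Let the tile containing $\pi$ be $\Q\times I\times J$, and cut $J$ into $K$ equal parts. Let $\pi_t$ be the subpath of $\pi$ whose columns lie in the $t$-th part; we ignore those $t$ for which it has no vertices. Consecutive subpaths are joined by single horizontal edges. Let $e_t$ be the difference between the last and the first row of $\pi_t$. Rows never decrease along $\pi$, so $\sum_t e_t<a$.

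Let $\rho_t$ be the largest $\rho\in\{1,2,4,\ldots,K\}$ with $e_t\le a/\rho$. If $\rho_t=\rho<K$, then $e_t>a/(2\rho)$, which happens for fewer than $2\rho$ indices $t$. At most $K$ indices have $\rho_t=K$. There are $\kappa$ values of $\rho$, so
\begin{equation}\label{eq:steep}
\sum_t\frac1{\rho_t}\le2\kappa .
\end{equation}

Since $e_t\le a/\rho_t$, the rows of $\pi_t$ meet at most two intervals of $\I^{\rho_t}$. Thus, $\pi_t$ either lies within one tile of $(\I^{\rho_t},\J_t)$ or consists of two such paths joined by a vertical edge.

We now propagate an upper bound on $U$ along $\pi$. In iteration $t$, Line~\ref{ln:enter} handles the edge entering $\pi_t$, if there is one. Later in the same iteration, when $\rho=\rho_t$, Lines~\ref{ln:one}, \ref{ln:cross}, and~\ref{ln:two} handle the first part of $\pi_t$, the joining edge, and the second part, in this order. All other calls can only decrease entries. Each piece raises the bound by $1+\eps$ times its weight, plus an additive error. By~\ref{it:progress}, each of the at most $2K$ single edges has error $\frac{\delta}{pq}$. By induction, each of the at most two parts of $\pi_t$ has error at most $c_{\ell-1}\frac{\delta}{p\rho_tq}$. Using~\eqref{eq:steep}, the total error is at most
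\[
\Bigl(2K+2c_{\ell-1}\sum_t\frac1{\rho_t}\Bigr)\frac{\delta}{pq}\le(2K+4\kappa c_{\ell-1})\frac{\delta}{pq}\le c_\ell\frac{\delta}{pq}.
\]
In particular, every intermediate bound, and the weight of every edge of $\pi$, is at most $x'\le D$. This justifies each use of~\ref{it:progress} and of the induction hypothesis.
\end{proof}

The initial call has $p=q=1$ and $\ell=H$, so we obtain the following.

\begin{corollary}\label{cor:root}
After the initial call, $U\ge U^*$. Moreover, $U[u]\le(1+\eps)U^*[u]+\eps D$ for every vertex $u$ for which the right-hand side is at most $D$.
\end{corollary}

\subsection{Running Time}
The choice between the two directions in Algorithm~\ref{alg:sweep} maintains the following invariant.

\begin{definition}
A batch of type $(p,a,q,b)$ is \emph{balanced} if
\[
pq\cdot\max(a,b)\le n\qquad\text{and}\qquad K^{-2}\le\frac{pa^2}{qb^2}\le K^2 .
\]
\end{definition}

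\begin{lemma}\label{lem:volume}
Every batch passed to $\sweep$ is balanced, and the total volume of all calls to $\sweep$ is $n^{2+o(1)}$. Whenever Line~\ref{ln:base} is executed, $\max(a,b)\le(K^4n)^{1/3}$.
\end{lemma}
\begin{proof}
The initial type $(1,n,1,n)$ is balanced. Consider a step from a balanced type $(p,a,q,b)$ with $pa^2\le qb^2$ to $(p\rho,a/\rho,q,b/K)$. It leaves $pqa$ unchanged and multiplies $pqb$ by $\rho/K\le1$. It multiplies the ratio $pa^2/(qb^2)\in[K^{-2},1]$ by $K^2/\rho\in[1,K^2]$. Hence, the new type is balanced. The other direction is symmetric.

A recursive case makes $2K\kappa$ calls, each with a $1/K$ fraction of its own volume. Every level divides $ab$ by at least $K$, so the depth is at most $H$. The total volume is therefore at most $n^2(2\kappa)^{H+1}=n^{2+o(1)}$.

Finally, suppose that $a<K$; the case $b<K$ is symmetric. Balance gives $b^2\le K^2a^2p/q\le K^4p\le K^4n/b$, so $b^3\le K^4n$. Also $a^3<K^3\le K^4n$.
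\end{proof}

Line~\ref{ln:base} takes $\Oh(|\Q|^2(a+b))=\Ohhat(|\Q|^2n^{1/3})$ time per unit of volume. Every other call makes $K(\kappa+1)=n^{o(1)}$ direct calls to $\relaxop$, all on its own batch. It remains to bound the cost of $\relaxop$ per unit of volume of a balanced batch.

\section{Multiplicative Approximation}\label{sec:mult}
We begin with an exact product in which the second factor has small entries. The second bound below is a variant of the bucketing procedure in~\cite{KS}. All dimensions and parameters in this section are $n^{\Oh(1)}$.

\begin{lemma}\label{lem:exact}
Let $m,r,\tau$ be positive integers. Consider $Y\in\Zc^{N\times b}$ with finite entries at most $mr$, and $Z\in\Zc^{b\times b}$ with finite entries at most $m$. The product $Y\star Z$ can be computed in $\Ohhat(m\,\Mat(Nr,b,b))$ time, and also in $\Ohhat(m\,\Mat(N\tau,b,b)+Nb^2/\tau)$ time.
\end{lemma}
\begin{proof}
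For a row $i$ and $h\in[0\dd r]$, define the \emph{group} $G_{i,h}=\{k: hm\le Y[i,k]<(h+1)m\}$. To \emph{evaluate} the group at $j$ means to compute $\min_{k\in G_{i,h}}(Y[i,k]+Z[k,j])$. Represent a group by the row vector with entries $Y[i,k]-hm$ for $k\in G_{i,h}$ and $\infty$ elsewhere. By Fact~\ref{fct:small}, any $x$ groups can be evaluated at all $j$ in $\Ohhat(m\,\Mat(x,b,b))$ time. Evaluating all $N(r+1)$ groups gives the first bound.

For the second bound, evaluate in this way only the groups with more than $b/\tau$ elements. There are at most $N\tau$ of them. Next, sort the finite entries of each row of $Y$, and cut the sorted list into at most $\tau$ consecutive \emph{buckets} of at most $\ceil{b/\tau}$ indices each. One Boolean product of shape $N\tau\times b\times b$ determines, for each bucket and each $j$, whether the bucket contains an index $k$ with $Z[k,j]<\infty$.

Fix $(i,j)$. If no bucket of row $i$ contains such an index, the answer is $\infty$. Otherwise, scanning the first bucket that does yields an index $k_0$ minimizing $Y[i,k]$ subject to $Z[k,j]<\infty$. Let $k_0\in G_{i,h}$. Then $Y[i,k_0]+Z[k_0,j]<(h+2)m$, so an optimal index lies in $G_{i,h}$ or $G_{i,h+1}$. Each of these groups either has already been evaluated or can be scanned in $\Oh(1+b/\tau)$ time. The time spent on $(i,j)$ is $\Oh(\tau+b/\tau)$, and $Nb\tau=\Oh(\Mat(N\tau,b,b))$.
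\end{proof}

Scaling turns this into an approximate product whose relative error applies to the second factor only.

\begin{proposition}\label{prp:product}
Given $Y\in\Zc^{N\times b}$, $Z\in\Zc^{b\times b}$, $\eps\in(0,1)$, and positive integers $D,r,\tau$, one can compute a matrix $C\in\Zc^{N\times b}$ such that $C\ge Y\star Z$ and
\[
C[i,j]\le Y[i,k]+(1+\eps)Z[k,j]+\eps D/r\qquad\text{whenever }Y[i,k]\le D\text{ and }Z[k,j]\le D .
\]
This can be done in $\Ohhat(\eps^{-1}\Mat(Nr,b,b))$ time, and also in $\Ohhat(\eps^{-1}\Mat(N\tau,b,b)+Nb^2/\tau)$ time.
\end{proposition}
\begin{proof}
Let $m=\ceil{4/\eps}$, and let $\lambda$ range over the values $2^tD/r$ for $t\in[0\dd\ceil{\log r}]$. Form $Y_\lambda$ from $Y$ by replacing each entry $y\le D$ with $\ceil{my/\lambda}$ and every other entry with $\infty$. Form $Z_\lambda$ from $Z$ by replacing each entry $z\le\lambda$ with $\ceil{mz/\lambda}$ and every other entry with $\infty$. The finite entries of $Y_\lambda$ and $Z_\lambda$ are at most $mr$ and $m$, respectively, so Lemma~\ref{lem:exact} applies. We output the entrywise value
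\[
C=\Bigl\lfloor\min_\lambda\tfrac{\lambda}{m}\,(Y_\lambda\star Z_\lambda)\Bigr\rfloor .
\]
The inputs were only rounded up and $Y\star Z$ is integral, so $C\ge Y\star Z$.

Suppose that $Y[i,k],Z[k,j]\le D$, and take the smallest $\lambda\ge Z[k,j]$. Then $\lambda\le\max(2Z[k,j],D/r)$. The two roundings add at most $2\lambda/m\le\eps\lambda/2\le\eps Z[k,j]+\eps D/r$.
\end{proof}

We now implement $\relaxop$. This is where balance pays off: a batch of $V$ tiles gives matrices whose height is about $\sqrt V$ times their width.

\begin{lemma}\label{lem:relax}
For every $\nu\in[0,\frac13]$, the procedure $\relaxop$ can be executed on a balanced batch $(\I,\J)$ in $\Ohhat(|\Q|^2\vol(\I,\J)\,T_\nu/n^2)$ time.
\end{lemma}
\begin{proof}
Let the type be $(p,a,q,b)$, and put $V=pq$ and $r=c_HV$. For all $A,B\in\Q$ and $J\in\J$, apply Proposition~\ref{prp:product} to
\[
Y=\bigl(U[(A,i,k)]\bigr)_{i\in\bigcup\I,\;k\in J}\qquad\text{and}\qquad Z=\bigl(F_{AB}[k,j]\bigr)_{k,j\in J}.
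\]
Replace each $U[(B,i,j)]$ with $C[i,j]$ if the latter is smaller. Handle the vertical edges in the same way, with rows and columns exchanged. Property~\ref{it:sound} holds because $C\ge Y\star Z$, and~\ref{it:progress} holds because $\eps D/r=\delta/(pq)$.

By symmetry, it suffices to analyze the horizontal edges. There are $|\Q|^2q$ products, each with $N=pa$ rows. We show that each costs $\Ohhat(Nb\cdot T_\nu/n^2)$.

For $y,z\ge0$, let $f(y,z)=\omega(y+z,y,y)-2y-z$. This is the exponent of the cost per entry of the first factor when an $n^{y+z}\times n^y$ matrix is multiplied by an $n^y\times n^y$ matrix. The function $f$ is non-negative, convex, and homogeneous of degree one. It is non-increasing in $z$, because a tall matrix can be cut into blocks of rows. It is non-decreasing in $y$, because $f(0,z)=0$ and, for $0<y\le y'$,
\[
f(y,z)=\tfrac{y}{y'}\,f\bigl(y',\tfrac{y'}{y}z\bigr)\le f(y',z).
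\]

Write $V=n^v$ and $b=n^y$. Balance gives
\[
y\le1-v\qquad\text{and}\qquad\Bigl(\frac Nb\Bigr)^2=V\cdot\frac{pa^2}{qb^2}\ge\frac{V}{K^2}.
\]
Hence, for a positive integer $x=n^z$, the $Nx$ rows of a matrix can be cut into $\Oh(KN/(b\sqrt V))$ blocks of at most $\ceil{xb\sqrt V}$ rows. This yields
\begin{equation}\label{eq:tall}
\Mat(Nx,b,b)=\Ohhat\bigl(Nb\cdot n^{z+f(y,\,z+v/2)}\bigr).
\end{equation}
Put $\psi(v)=v+f(1-v,\frac{3v}{2})$. The function $\psi$ is convex, and by~\eqref{eq:T},
\[
T_\nu/n^2=\eps^{-1}n^{\psi(0)}+\eps^{-1}n^{\psi(\nu)}+n^{1-2\nu}.
\]

If $v\le\nu$, we use the first bound of Proposition~\ref{prp:product}. Since $r=n^{o(1)}V$, Equation~\eqref{eq:tall} with $x=V$ bounds the cost by $\Ohhat(Nb\,\eps^{-1}n^{v+f(y,3v/2)})$. Moreover, $v+f(y,\frac{3v}2)\le\psi(v)\le\max(\psi(0),\psi(\nu))$.

If $v>\nu$, we use the second bound with $\tau=\ceil{n^\nu}$. By~\eqref{eq:tall}, the cost is
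\[
\Ohhat\bigl(Nb\,(\eps^{-1}n^{\nu+f(y,\,\nu+v/2)}+n^{y-\nu})\bigr).
\]
Here $y\le1-\nu$ and $\nu+\frac v2\ge\frac{3\nu}2$, so the two exponents are at most $\psi(\nu)$ and $1-2\nu$, respectively.
\end{proof}

\begin{theorem}\label{thm:closure}
Problem~\ref{prb:closure} can be solved in $\Ohhat(|\Q|^2T_\nu)$ time, uniformly in $\nu\in[0,\frac13]$.
\end{theorem}
\begin{proof}
Paths have fewer than $2n$ edges, so all finite entries of $U^*$ are at most some known $W=n^{\Oh(1)}$. For each power of two $D\in[1\dd6W]$, run Algorithm~\ref{alg:sweep} on a fresh copy of $U$ with accuracy $\eps/7$. Return the entrywise minimum $U'$ of the results. By Corollary~\ref{cor:root}, $U'\ge U^*$.

Let $x=U^*[u]$ be finite. If $x\ge1$, consider the run with $3x\le D<6x$. Since $(1+\frac\eps7)x+\frac\eps7D\le D$, Corollary~\ref{cor:root} gives $U'[u]\le(1+\frac\eps7)x+\frac{6\eps}{7}x=(1+\eps)x$. If $x=0$, the run with $D=1$ gives $U'[u]\le\frac\eps7<1$, and so $U'[u]=0$ by integrality.

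There are $\Oh(\log n)$ runs. By Lemmas~\ref{lem:volume} and~\ref{lem:relax}, each takes $\Ohhat(|\Q|^2(n^{7/3}+T_\nu))$ time. Finally, $T_\nu\ge n^{3-2\nu}\ge n^{7/3}$.
\end{proof}

Theorem~\ref{thm:tradeoff} follows from Lemma~\ref{lem:reduction} and Theorem~\ref{thm:closure}. It remains to choose $\nu$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:rect}, $\omega\le\frac94$, and the middle exponent in~\eqref{eq:T} is at most
\[
\phi(\nu):=2+\nu+\frac{(1-\nu)^2}{4+2\nu}.
\]
The equation $\phi(\nu)=3-2\nu$ simplifies to $7\nu^2+8\nu-3=0$. Its positive root is $\nu_0=\frac{\sqrt{37}-4}{7}\approx0.2975$, and $\phi(\nu_0)=3-2\nu_0=\gamma$.

Write $\eps=n^{-e}$. If $e\ge\frac52\nu_0$, then $\gamma+\frac45e\ge3$, and we run the CYK algorithm. Otherwise, apply Theorem~\ref{thm:tradeoff} with $\nu=\nu_0-\frac25e\in(0,\nu_0]$. The last term of $T_\nu$ has exponent $3-2\nu=\gamma+\frac45e$. The first two terms have exponents at most $\frac94+e$ and $\phi(\nu)+e$. Since $\frac e5=\frac{\nu_0-\nu}2$, it suffices to check that
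\[
\tfrac94+\tfrac{\nu_0-\nu}{2}\le\gamma\qquad\text{and}\qquad\phi(\nu)+\tfrac{\nu_0-\nu}{2}\le\gamma .
\]
The first inequality holds because $\frac94+\frac{\nu_0}2<2.399<\gamma$. The left-hand side of the second is convex in $\nu$. It equals $\frac94+\frac{\nu_0}2$ at $\nu=0$ and $\gamma$ at $\nu=\nu_0$. Hence, $T_\nu=\Oh(\eps^{-4/5}n^\gamma)$.
\end{proof}

\section{Lower Bound}
Our gain over~\cite{KS} comes from stacking about $\sqrt V$ of the $V$ updates that share a factor. It is natural to ask for an order that stacks more of them.

Cut the rows and the columns of a grid graph into $2V$ equal blocks. Suppose that edges only join consecutive blocks and that the states force vertical and horizontal edges to alternate. Let the letter $\mathtt{x}_s$ stand for a product with the matrix of vertical edges entering row block $s$. Let $\mathtt{y}_t$ stand for a product with the matrix of horizontal edges entering column block $t$. An order of such products that is fixed in advance is then a word over these letters. For $d\in[0\dd V)$, following a path along the $d$-th diagonal requires the products
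\[
W_d=\mathtt{x}_1\,\mathtt{y}_{1+d}\,\mathtt{x}_2\,\mathtt{y}_{2+d}\cdots\mathtt{x}_V\,\mathtt{y}_{V+d},
\]
in this order. An approximation algorithm might skip some of them, or perform them at a lower precision, so we allow omissions.

\begin{proposition}\label{prp:lower}
Let $Z$ be a word. Suppose that, for every $d\in[0\dd V)$, deleting at most $V/2$ letters from $W_d$ leaves a subsequence of $Z$. Then $|Z|\ge V^{3/2}/6$.
\end{proposition}
\begin{proof}
Fix the embeddings into $Z$. Call a pair $(d,s)$ a \emph{visit} if both $\mathtt{x}_s$ and $\mathtt{y}_{s+d}$ are retained in $W_d$. The visit \emph{starts} and \emph{ends} at the positions of $Z$ matched to these two letters, and its \emph{column} is $s+d$. There are at least $V^2/2$ visits.

At any position, at most $V$ visits are in progress, one for each $d$. Visits that start at the same position have the same $s$, and hence distinct columns. Visits that end at the same position have the same column, and hence distinct starts.

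Let $h=\ceil{\sqrt V}$. Call a visit \emph{late} if at least $h$ visits with the same end start before it. At most $h$ visits that are not late end at any one position. When a late visit starts, at least $h$ visits are in progress in its column, and at most $V/h$ columns have this property at a given position. Thus, at most $V/h$ late visits start at any one position. Altogether, $V^2/2\le|Z|(h+V/h)\le3\sqrt V\,|Z|$.
\end{proof}

The words $W_d$ have $2V^2$ letters in total, so an average product serves only $\Oh(\sqrt V)$ diagonals. Balanced batches attain this up to a factor of $n^{o(1)}$. Within this framework, going below the exponent $\gamma$ therefore calls for a different idea, such as a faster version of Proposition~\ref{prp:product} or an order that adapts to the input.

\end{document}
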